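\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\be}{\boldsymbol{\varepsilon}}
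\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Dimension bounds for multiple $S$- and $\widetilde{T}$-values]
{Dimension bounds for multiple $S$-values\\ and multiple $\widetilde{T}$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Zhao computed conjectural dimensions for the spaces of multiple
$S$-values, and Kaneko and Tsumura did so for their multiple
$\widetilde{T}$-values of level four. We prove upper bounds in every weight
which reproduce both lists and are exponentially smaller than the bounds of
Deligne and Goncharov. Both come from one quadratic functional equation. We
also prove exponential lower bounds for motivic multiple $S$- and $T$-values.
\end{abstract}

\maketitle

\section{Introduction}

For an index $\bk=(k_1,\dots,k_r)$ of positive integers with $k_r\geq2$, put
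\[
\zeta(\bk)\coloneqq\sum_{0<m_1<\cdots<m_r}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.
\]
This is a multiple zeta value of weight $k_1+\cdots+k_r$ and depth $r$. Zagier
predicted that the dimensions of the $\Q$-spans of these numbers, weight by
weight, are the coefficients of $1/(1-t^2-t^3)$. Terasoma \cite{Te} and
Deligne--Goncharov \cite{DG} proved that these coefficients are upper bounds.
The opposite inequality is a question of transcendence theory.

Interesting variants arise when the parities of the $m_j$ are prescribed. For
$\be\in\{\pm1\}^r$, Xu and Zhao \cite{XZ} define the multiple mixed value
\[
M(\bk;\be)\coloneqq2^r\sum_{\substack{0<m_1<\cdots<m_r\\(-1)^{m_j}=\varepsilon_j}}
\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.
\]
The two alternating patterns give the multiple $T$-values of Kaneko and Tsumura
\cite{KT2} and the multiple $S$-values of \cite{XZ}:
\[
T(\bk)\coloneqq M(\bk;-1,1,-1,\dots),\qquad S(\bk)\coloneqq M(\bk;1,-1,1,\dots).
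\]
Kaneko and Tsumura \cite{KT4} also introduced the level four values
\[
\widetilde{T}(\bk)\coloneqq2^r\sum_{\substack{0<m_1<\cdots<m_r\\m_j\equiv j\bmod2}}
\frac{(-1)^{(m_r-r)/2}}{m_1^{k_1}\cdots m_r^{k_r}},
\]
where $k_r=1$ is allowed. In small weights one finds
\[
S(2)=\frac{\pi^2}{12},\quad S(3)=\frac{\zeta(3)}{4},\quad
S(1,2)=\frac72\zeta(3)-\frac{\pi^2}{2}\log2,\quad
\widetilde{T}(1)=\frac{\pi}{2},\quad\widetilde{T}(1,1)=\frac{\pi^2}{8},
\]
and $\widetilde{T}(2)$ is twice Catalan's constant.

Let $\cS_k$, $\cT_k$ and $\widetilde{\cT}_k$ be the $\Q$-spans of the three
families in weight $k$. By \cite{DG}, $\dim\cS_k$ is at most the coefficient of
$t^k$ in $1/(1-t-t^2)$, and $\dim\widetilde{\cT}_k\leq2^k$. The numerical
experiments of \cite{XZ} and \cite{KT4} point to much smaller values:
\[
\begin{array}{c|rrrrrrrrrrr}
k&2&3&4&5&6&7&8&9&10&11&12\\\hline
\text{expected }\dim\cS_k&1&2&3&4&6&10&15&22&32&52&76\\
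\text{Deligne--Goncharov}&2&3&5&8&13&21&34&55&89&144&233
\end{array}
\]
\[
\begin{array}{c|rrrrrrrrrr}
k&1&2&3&4&5&6&7&8&9&10\\\hline
\text{expected }\dim\widetilde{\cT}_k&1&2&3&6&8&16&22&44&59&118\\
\text{Deligne--Goncharov}&2&4&8&16&32&64&128&256&512&1024
\end{array}
\]
These data raise the following problem.

\begin{problem}\label{prob}
Find the sequences behind the two tables, and prove that they bound $\dim\cS_k$
and $\dim\widetilde{\cT}_k$ in every weight.
\end{problem}

This paper solves Problem \ref{prob}. One power series governs both tables.

\begin{defn}\label{def:series}
Let $F(t)\in1+t\Q[[t]]$ be the unique solution of
\begin{equation}\label{eq:F}
(1-t-t^2)F(t)^2+2t(1-t^2)F(t)=(1+t-t^2)F(t^2).
\end{equation}
Writing $G^{\ev}$ and $G^{\od}$ for the even and odd parts of a series $G$, put
\[
R\coloneqq\Bigl(\frac{1-t-t^2}{1-t^2}F\Bigr)^{\ev},\qquad
\widetilde{R}\coloneqq\Bigl(\frac{1-2t}{1-t}F\Bigr)^{\ev},\qquad
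H\coloneqq\frac{F}{(1-t^2)R},
\]
and define $s_k$ and $\tilde d_k$ by
\[
\sum_{k\geq0}s_kt^k\coloneqq H+\frac{t}{R}(H-1),\qquad
\sum_{k\geq0}\tilde d_kt^k\coloneqq\frac{F}{(1-t)\widetilde{R}}.
\]
\end{defn}

\begin{example}
We have
\begin{align*}
F&=1+t^3+t^5+t^6+2t^7+t^8+3t^9+3t^{10}+6t^{11}+5t^{12}+11t^{13}+\cdots,\\
R&=1-t^4-t^6-3t^8-4t^{10}-8t^{12}-\cdots,\\
\widetilde{R}&=1-t^2-2t^4-2t^6-5t^8-7t^{10}-14t^{12}-\cdots,
\end{align*}
and therefore
\begin{align*}
(s_k)_{k\geq2}&=1,\,2,\,3,\,4,\,6,\,10,\,15,\,22,\,32,\,52,\,76,\,118,\dots,\\
(\tilde d_k)_{k\geq1}&=1,\,2,\,3,\,6,\,8,\,16,\,22,\,44,\,59,\,118,\,160,\,320,\dots.
\end{align*}
These agree with all the expected values displayed above.
\end{example}

Our main results are as follows. They are unconditional.

\begin{thm}[Multiple $S$-values]\label{thm:S}
For every $k\geq2$ we have $\dim_\Q\cS_k\leq s_k$. Moreover, $s_k=O(1.54^k)$.
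\end{thm}

\begin{thm}[Multiple $\widetilde{T}$-values]\label{thm:Ttilde}
For every $k\geq1$ we have $\dim_\Q\widetilde{\cT}_k\leq\tilde d_k$. Moreover,
$\tilde d_{2k}=2\tilde d_{2k-1}$ and $\tilde d_k=O((5/3)^k)$.
\end{thm}

The method covers all nearly alternating patterns. Put $\varepsilon_0=1$, and
call $\#\{1\leq l\leq r\mid\varepsilon_l=\varepsilon_{l-1}\}$ the \emph{defect}
of $M(\bk;\be)$. Thus $T$-values have defect $0$ and $S$-values have defect $1$.

\begin{thm}\label{thm:defect}
Fix $j\geq0$. The dimension of the span of the multiple mixed values of weight
$k$ and defect at most $j$ is bounded by the coefficient of $t^k$ in
$H\sum_{l=0}^{j}(t/R)^l$. This coefficient is $O(1.54^k)$.
\end{thm}

All three theorems follow from a statement on motivic periods. For
$N\in\{2,4\}$, let $\fu_N$ be the graded Lie algebra of the unipotent part of
the Galois group of mixed Tate motives over $\Z[\mu_N,1/2]$, and let $U_N$ be
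its enveloping algebra. Let $\cH_N$ be the graded $\Q$-algebra of effective
motivic periods for the canonical fibre functor, where for $N=2$ we keep only
the real ones. It has a period map to $\mathbb{C}$ and a right action
$h\mapsto h|u$ of $U_N$, in which $\fu_N$ acts by derivations. We use the
following facts from \cite[\S\S2, 5]{DG}; see also \cite{De,Gl}.

\begin{itemize}
\item[(M1)] The Lie algebra $\fu_2$ is free with one generator in each odd
positive degree, and $\fu_4$ is free with one generator in each positive
degree. Base change gives a graded surjection $\varpi:\fu_4\to\fu_2$.
\item[(M2)] There is an isomorphism $\cH_N\simeq\Q[\tau_N]\otimes U_N^\vee$ of
graded algebras and right $U_N$-modules. Here $U_N^\vee$ is the graded dual,
$\fu_N$ kills $\tau_N$, $\deg\tau_2=2$ and $\deg\tau_4=1$.
\end{itemize}

A superscript $\fm$ denotes the motivic version of a value or of a span (see
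Section \ref{sec:groupoid}). Let $\sigma_1$ span the degree one part of
$\fu_2$, and let $\fu_N^{\ev}$, $\fu_N^{\od}$ be the sums of the parts of even
and of odd degree. Define
\[
\fn_2\coloneqq\bigl\langle\ad(y_1)\cdots\ad(y_m)\sigma_1\bigm|
m\geq0,\ y_l\in\fu_2^{\ev}\bigr\rangle_\Q,\qquad
\fn_4\coloneqq\fu_4^{\od}\cap\varpi^{-1}(\fn_2).
\]

\begin{thm}[Vanishing theorem]\label{thm:vanish}
\mbox{}
\begin{enumerate}
\item If $M(\bk;\be)$ has defect at most $j$, then
$M^\fm(\bk;\be)|x_0\cdots x_j=0$ for $x_0,\dots,x_j\in\fn_2$.
\item If $u\in U(\fu_2^{\ev})$ has degree $k-1$ and $\bk$ has weight $k$, then
$S^\fm(\bk)|u\sigma_1=0$.
\item For $x\in\fn_4$, we have $\widetilde{T}^\fm(\bk)|x=0$.
\end{enumerate}
\end{thm}

In the other direction, the motivic spaces do grow exponentially. Let $f_n$ be
the Fibonacci numbers, with $f_1=f_2=1$.

\begin{thm}\label{thm:lower}
For $n\geq1$ and $k\geq2$, we have
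\[
\dim\cT^\fm_{2n}+\dim\cT^\fm_{2n+1}\geq f_n,\qquad
\dim\cS^\fm_{k+1}\geq\dim\cT^\fm_k.
\]
In particular, there is $c>0$ such that $\dim\cT_k^\fm$ and $\dim\cS_k^\fm$ are
at least $c\cdot1.27^k$ for all $k\geq2$.
\end{thm}

We do not prove that the upper bounds are attained, even for motivic values.

\begin{rem}
We recall the closest earlier work. Bounding a space of periods by a Hilbert
series of a motivic Galois group is the method of \cite{DG,Te}. Following Brown
\cite{Br}, Glanois \cite{Gl} described subspaces of cyclotomic values as
kernels of derivations. Murakami \cite{Mu} and Charlton \cite{Ch} applied these
techniques to Hoffman's $t$-values. Xu and Zhao \cite{XZ2,XZ3} used them to
find multiple mixed values, including $S$- and $T$-values, which descend to
level one. To our knowledge, no bound for $\cS_k$ or $\widetilde{\cT}_k$ with a
smaller growth rate than that of \cite{DG} has appeared.

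The filtration in Section \ref{sec:groupoid} imitates the grading by momentum
in the Lie algebra of classical mechanics of McLachlan and Ryland \cite{MR},
with $\sigma_1$ in the role of the kinetic energy. Equation \eqref{eq:F} is a
relative of the Wedderburn--Etherington equation, which occurs in that theory.
\end{rem}

Here is the idea of the proof. Our values are iterated integrals on
$\mathbb{P}^1\setminus\{0,\infty,1,-1\}$, and the defect counts the occurrences
of one particular differential form. The involution $z\mapsto-1/z$ forces every
Galois element of even degree to respect this count. The element $\sigma_1$
shifts the count by one, and hence so do its iterated brackets with even
elements. At level four, the end point $i$ is fixed by the involution, which
yields further annihilators. The Hilbert series can then be computed exactly,
because subalgebras of free Lie algebras are free.

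Section \ref{sec:conseq} deduces Theorems \ref{thm:S}, \ref{thm:Ttilde} and
\ref{thm:defect} from the vanishing theorem. Section \ref{sec:groupoid}
describes the Galois action and the effect of the involution. The vanishing
theorem is proved in Section \ref{sec:proof}, and Theorem \ref{thm:lower} in
Section \ref{sec:lower}. Section \ref{sec:remarks} comments on sharpness.

\section{Consequences of the vanishing theorem}\label{sec:conseq}

\subsection{Computation of the Hilbert series}

Write $[V]$ for the Hilbert series of a graded space $V$. Let $\fu$ be a free,
positively graded Lie algebra with finite-dimensional graded pieces, and put
$U=U(\fu)$ and $W=[\fu^{\ab}]$. By the Shirshov--Witt theorem
\cite[Chapter 2]{Re}, a graded subalgebra $\mathfrak{h}$ is free on any graded
complement of $[\mathfrak{h},\mathfrak{h}]$. Hence
$[U(\mathfrak{h})]=1/(1-[\mathfrak{h}^{\ab}])$. By the
Poincar\'e--Birkhoff--Witt theorem, $U$ is a free left $U(\mathfrak{h})$-module,
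and
\begin{equation}\label{eq:PBW}
[U/\mathfrak{h}U]=\prod_{n\geq1}(1-t^n)^{-\dim(\fu/\mathfrak{h})_n},\qquad
(1-W)\,[U/\mathfrak{h}U]=1-[\mathfrak{h}^{\ab}].
\end{equation}

\begin{lem}\label{lem:Hilbert}
Let $\fn\subset\fu^{\od}$ be a graded subspace with
$[\fu^{\ev},\fn]\subset\fn$. Put
\[
P\coloneqq\prod_{n\ \mathrm{odd}}(1-t^n)^{-\dim(\fu/\fn)_n},\qquad
E\coloneqq((1-W)P)^{\ev},\qquad G\coloneqq-((1-W)P)^{\od}.
\]
\begin{enumerate}
\item The coefficients of $1-E$ are non-negative, and $G$ is the Hilbert series
of $\fn/[\fu^{\ev},\fn]$.
\item There is a graded subspace $V\subset\fn$ with $[V]=G/E$ such that
multiplication gives an isomorphism $V\otimes U\simeq\fn U$. For $j\geq0$,
\[
[U/V^{j+1}U]=\frac{P}{E}\sum_{l=0}^{j}\Bigl(\frac{G}{E}\Bigr)^l.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Apply \eqref{eq:PBW} to the subalgebra $\fp=\fu^{\ev}\oplus\fn$. We obtain
$E-G=1-[\fp^{\ab}]$. The odd part of $\fp^{\ab}$ is $\fn/[\fu^{\ev},\fn]$, so
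(1) follows.

Since $[[\fn,\fn],\fn]\subset\fn$, the subalgebra generated by $\fn$ is
$\fk=\fn\oplus[\fn,\fn]$. It is free on a graded subspace $V\subset\fn$, and
$[V]$ is an odd series. The odd part of $\fk$ is $\fn$, so $[U/\fk U]=PQ$ with
$Q$ an even series. Now \eqref{eq:PBW} reads
\[
(E-G)Q=1-[V].
\]
The even part gives $Q=1/E$, and the odd part then gives $[V]=G/E$. Finally,
$U(\fk)$ is the tensor algebra of $V$, and $U$ is a free left module over it on
a basis with Hilbert series $P/E$. This proves (2).
\end{proof}

Both $\fn_2$ and $\fn_4$ satisfy the hypothesis of the lemma. By (M1), the
series $W$ is $W_2=t/(1-t^2)$ in the first case and $W_4=t/(1-t)$ in the second.

\begin{prop}\label{prop:series}
For $(\fu_2,\fn_2)$ we have $(P,E,G)=(F,R,t)$. For $(\fu_4,\fn_4)$ we have
$(P,E)=(F,\widetilde{R})$.
\end{prop}

\begin{proof}
The space $\fn_2/[\fu_2^{\ev},\fn_2]$ has the basis $\sigma_1$, so $G=t$. In
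other words,
\[
(1-W_2)P(t)-(1+W_2)P(-t)=-2t.
\]
The product defining $P$ runs over odd $n$, so $P(t)P(-t)=P(t^2)$. Multiplying
by $P(t)$, we find
\begin{equation}\label{eq:F2}
(1-W_2)P(t)^2+2tP(t)=(1+W_2)P(t^2).
\end{equation}
This is \eqref{eq:F} divided by $1-t^2$. Hence $P=F$ and $E=R$. Since $\varpi$
induces an isomorphism $\fu_4^{\od}/\fn_4\simeq\fu_2^{\od}/\fn_2$, the series
$P$ is the same at level four, and there $E=\widetilde{R}$.
\end{proof}

\subsection{Derivation of the dimension bounds}

By (M2), for a graded right ideal $J\subset U_N$ we have
\begin{equation}\label{eq:ann}
\{h\in\cH_N\mid h|J=0\}\simeq\Q[\tau_N]\otimes(U_N/J)^\vee.
\end{equation}
We first prove the inequalities. The growth estimates are Proposition
\ref{prop:growth} below.

\begin{proof}[Proof of the inequality in Theorem \ref{thm:defect}]
By Theorem \ref{thm:vanish}(1), the motivic values of defect at most $j$ are
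killed by $V^{j+1}U_2$. By Lemma \ref{lem:Hilbert} and Proposition
\ref{prop:series}, the space \eqref{eq:ann} for this ideal has Hilbert series
$H\sum_{l=0}^j(t/R)^l$. Now apply the period map.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:S}]
Write $U=U_2$, and let $U^+$ be its augmentation ideal. Put
$Y=U(\fu_2^{\ev})\sigma_1$. For $y\in\fu_2^{\ev}$ and $x\in\fn_2$, the identity
$yx=[y,x]+xy$ shows that
\[
y\,\fn_2U^+\subset\fn_2U^+,\qquad yx\equiv[y,x]\pmod{\fn_2U^+}.
\]
By induction,
\[
y_1\cdots y_m\sigma_1\equiv\ad(y_1)\cdots\ad(y_m)\sigma_1\pmod{\fn_2U^+}
\]
for $y_l\in\fu_2^{\ev}$. Thus $Y\subset\fn_2U$, and $Y$ maps onto
$\fn_2U/\fn_2U^+\simeq V$. Since $V^2U\subset\fn_2U^+$, it follows that
\[
\dim(V^2U+Y)_k\geq\dim(V^2U)_k+\dim V_k.
\]

By Theorem \ref{thm:vanish}(1), $\cS_k^\fm$ lies in the weight $k$ part of
$\Q[\tau_2]\otimes(U/V^2U)^\vee$. By Theorem \ref{thm:vanish}(2), the
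$\tau_2^0$-component of each element of $\cS_k^\fm$ also vanishes on $Y_k$.
This imposes at least $\dim V_k$ further independent conditions. As $[V]=t/R$,
the dimension of $\cS_k^\fm$ is at most the coefficient of $t^k$ in
\[
H\Bigl(1+\frac tR\Bigr)-\frac tR,
\]
which is $s_k$.
\end{proof}

\begin{proof}[Proof of the inequality and the recurrence in Theorem \ref{thm:Ttilde}]
By Theorem \ref{thm:vanish}(3), all $\widetilde{T}^\fm(\bk)$ lie in the space
\eqref{eq:ann} with $J=\fn_4U_4$. Its Hilbert series is
$F/((1-t)\widetilde{R})$. With the normalization of Section
\ref{sec:groupoid}, the period of $\widetilde{T}^\fm(k_1,\dots,k_r)$ is
$i^r\widetilde{T}(k_1,\dots,k_r)$. Let $L_0,L_1\subset\mathbb{R}$ be the spans
of the $\widetilde{T}$-values of weight $k$ and of even and odd depth,
respectively. Then
\[
\dim\widetilde{\cT}_k\leq\dim L_0+\dim L_1=\dim(L_0\oplus iL_1)\leq\tilde d_k.
\]
Finally, $(1-2t)\sum_k\tilde d_kt^k=(1-W_4)F/\widetilde{R}$ has even part $1$.
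Hence $\tilde d_{2k}=2\tilde d_{2k-1}$.
\end{proof}

\subsection{Growth of the bounds}

The next proposition gives all the growth estimates, because $1/0.65<1.54$.

\begin{prop}\label{prop:growth}
The series $F$ and $1/R$ converge absolutely at $t=0.65$, and
$1/\widetilde{R}$ converges absolutely at $t=0.6$.
\end{prop}

\begin{proof}
Write $W=W_2$. The series $F$, $1-R$ and $1-\widetilde{R}$ have non-negative
coefficients. We have $1/(1-W)=F\cdot[U(\fp)]$ with
$\fp=\fu_2^{\ev}\oplus\fn_2$, and $\sigma_1\in\fp$. So $F$ is bounded
coefficientwise by $(1-t)/(1-W)$. Hence $F(t^2)$ is analytic for $|t|<0.78$, and
\[
1\leq F(0.6^2)<1.1,\qquad F(0.65^2)<1.2.
\]
Since $G=t$, we have $R=(1-W)F+t$. Together with \eqref{eq:F2}, this gives
\begin{equation}\label{eq:RF}
R^2=\Delta\coloneqq t^2+(1-W^2)F(t^2),\qquad F=\frac{(1+W)F(t^2)}{R+t}.
\end{equation}

We claim that $\Delta>0$ on $[0,0.65]$. This is clear where $W\leq1$. Where
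$W>1$, we have $t>0.6$ and $W^2-1<0.27$, so $\Delta>0.36-0.27\cdot1.2>0$.
Therefore $\sqrt\Delta$ is analytic and positive along $[0,0.65]$. By
Pringsheim's theorem applied to $1-R$, the series $R$ converges at $0.65$, with
a positive sum. Thus $1/R=\sum_n(1-R)^n$ converges there. By \eqref{eq:RF} and
Pringsheim's theorem again, so does $F$.

As $W_4=W+t^2/(1-t^2)$, we have
\[
\widetilde{R}=R-\frac{t^2}{1-t^2}F^{\ev}.
\]
The equality $G=t$ means $F^{\od}=WF^{\ev}-t$, so
\[
F^{\ev}=\frac{F+t}{1+W}=\frac{F(t^2)}{R+t}+\frac{t}{1+W}.
\]
At $t=0.6$ we have $W=15/16$, whence $R^2>0.48$ and $R>0.69$. Then
$F^{\ev}<1.1/1.29+0.31<1.17$, and
\[
\widetilde{R}(0.6)>0.69-\tfrac{9}{16}\cdot1.17>0.
\]
So $\sum_n(1-\widetilde{R})^n$ converges at $0.6$.
\end{proof}

\section{The Galois action and the involution}\label{sec:groupoid}

\subsection{Definition of the motivic values}

Let $X=\mathbb{P}^1\setminus\{0,\infty,1,-1\}$ and $\alpha(z)=-1/z$. We take the
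tangent vector $1$ at $0$, the tangent vector $-2$ at $1$, and their images
under $\alpha$ at $\infty$ and $-1$. These tangential base points are denoted
simply by $0,1,\infty,-1$. When $N=4$ we add the ordinary base point $i$, which
is fixed by $\alpha$. All these data have good reduction away from $2$.

Put $\cA=\Q\langle e_0,e_1,e_{-1}\rangle$ and $e_\infty=-e_0-e_1-e_{-1}$, and
let $\alpha$ act on $\cA$ by $e_p\mapsto e_{\alpha(p)}$. We use the motivic
fundamental groupoid of $X$ \cite[\S\S4--5]{DG} in the following form.

\begin{itemize}
\item[(M3)] For base points $p,q$ there is a representation $x\mapsto x_{p,q}$
of $\fu_N$ on $\cA$. If $x$ has degree $n$, then $x_{p,q}$ raises the degree by
$n$ and $x_{p,q}(1)$ is a Lie polynomial. Composition of paths, functoriality
and local monodromy give
\[
x_{p,q'}(vw)=x_{p,q}(v)\,w+v\,x_{q,q'}(w),\qquad
\alpha\circ x_{p,q}=x_{\alpha(p),\alpha(q)}\circ\alpha,\qquad x_{p,p}(e_p)=0,
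\]
the last for tangential $p$. For tangential $p,q$, the action of $\fu_4$ factors
through $\varpi$.
\item[(M4)] For a path from $0$ to $q$, let
$\Phi_q=\sum I^\fm(0;a_1,\dots,a_k;q)\,e_{a_1}\cdots e_{a_k}$ be the group-like
series of motivic iterated integrals of the forms $dz/(z-a)$. Then
$\Phi_q|x=x_{0,q}(\Phi_q)$. Here $x$ acts on the coefficients on the left, and
on the words on the right.
\end{itemize}

For $\Phi_1$ we use the straight path, so that its coefficients lie in $\cH_2$.
For $\Phi_i$ we use a path in the unit disc. Introduce the new letters
\[
A=e_0,\qquad B=\tfrac12(e_{-1}-e_1),\qquad C=-\tfrac12(e_1+e_{-1}).
\]
Then $e_1=-B-C$, $e_{-1}=B-C$, $e_\infty=2C-A$, and
\[
\sum_{a\in\{0,\pm1\}}e_a\frac{dz}{z-a}
=A\,\frac{dz}{z}+B\,\frac{2\,dz}{1-z^2}+C\,\frac{2z\,dz}{1-z^2}.
\]
Integrating a power of $z$ against the second form changes the parity of the
exponent, while the third form preserves it. Hence $M(\bk;\be)$ is the period of
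the coefficient $M^\fm(\bk;\be)$ in $\Phi_1$ of the word
\[
L_1A^{k_1-1}\cdots L_rA^{k_r-1},\qquad
L_l=\begin{cases}C&\varepsilon_l=\varepsilon_{l-1},\\
B&\varepsilon_l\neq\varepsilon_{l-1}.\end{cases}
\]
The defect is the number of letters $C$. Likewise, we define
$\widetilde{T}^\fm(\bk)$ as the coefficient of $BA^{k_1-1}\cdots BA^{k_r-1}$ in
$\Phi_i$. Its period is $i^r\widetilde{T}(\bk)$.

\subsection{Compatibility with the defect filtration}

Let $I\subset\cA$ be the two-sided ideal generated by $C$. For $x\in\fu_N$, put
\[
\psi^x_{p,q}=x_{p,q}(1),\qquad D_x=x_{0,0}.
\]
By (M3), $D_x$ is a derivation, $\psi^x_{p,q'}=\psi^x_{p,q}+\psi^x_{q,q'}$, and
\begin{equation}\label{eq:action}
x_{0,q}(w)=D_x(w)+w\,\psi^x_{0,q},\qquad
D_x(e_p)=[\psi^x_{0,p},e_p]\quad(p\in\{0,\infty,\pm1\}).
\end{equation}
In particular,
\begin{equation}\label{eq:DC}
D_x(A)=0,\qquad 2D_x(C)=[\psi^x_{0,\infty},e_\infty].
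\end{equation}

\begin{example}
In degree one, the coefficients of $\Phi_q$ are logarithms, and $\sigma_1$ kills
$\log^\fm(\pm1)$ but not $\log^\fm2$. With our tangent vectors, and up to
logarithms of $\pm1$, the degree one part of $\Phi_q$ is
$(e_1+e_{-1})\log^\fm2$ for $q=\pm1$ and zero for $q=\infty$. So we may
normalize $\sigma_1$ by
\begin{equation}\label{eq:sigma1}
\psi^{\sigma_1}_{0,1}=\psi^{\sigma_1}_{0,-1}=C,\qquad\psi^{\sigma_1}_{0,\infty}=0.
\end{equation}
\end{example}

\begin{lem}\label{lem:parity}
Let $x\in\fu_N$ have degree $n$, and let $p$ be a tangential base point.
\begin{enumerate}
\item If $n$ is even, then $\psi^x_{p,\alpha(p)}\in I$.
\item If $n$ is odd and $\psi^x_{p,\alpha(p)}\in I$, then
$\psi^x_{p,\alpha(p)}\in I^2$.
\item If $n$ is odd and $N=4$, then
$\psi^x_{0,\infty}\equiv2\psi^x_{0,i}\pmod I$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta$ be the automorphism of $\cA$ with $\theta(e_p)=-e_{\alpha(p)}$. Then
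\[
\theta(A)=A-2C,\qquad\theta(B)=B,\qquad\theta(C)=-C.
\]
So $\theta$ acts on $I^j/I^{j+1}$ as $(-1)^j$. By (M3),
$\theta(\psi^x_{p,q})=(-1)^n\psi^x_{\alpha(p),\alpha(q)}$. Since
$\psi^x_{q,p}=-\psi^x_{p,q}$, we get
\[
\theta(\psi^x_{p,\alpha(p)})=(-1)^{n+1}\psi^x_{p,\alpha(p)}.
\]
Reducing modulo $I$ gives (1), and reducing modulo $I^2$ gives (2). For odd $n$,
we have
\[
\psi^x_{0,i}\equiv\theta(\psi^x_{0,i})=-\psi^x_{\infty,i}=\psi^x_{i,\infty}\pmod I.
\]
Now (3) follows from $\psi^x_{0,\infty}=\psi^x_{0,i}+\psi^x_{i,\infty}$.
\end{proof}

Let $\fr_N$ be the graded space of all $x\in\fu_N^{\od}$ such that
$\psi^x_{0,q}\in I$ for every base point $q$.

\begin{prop}\label{prop:filtration}
Let $q$ be a base point and $j\geq0$.
\begin{enumerate}
\item For $y\in\fu_N^{\ev}$, we have $y_{0,q}(I^j)\subset I^j$.
\item For $x\in\fr_N$, we have $x_{0,q}(I^j)\subset I^{j+1}$.
\item We have $\fn_N\subset\fr_N$.
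\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:DC} and Lemma \ref{lem:parity}(1), $D_y(C)\in I$. So $D_y$
preserves $I^j$, and by \eqref{eq:action} so does $y_{0,q}$.

(2) By \eqref{eq:action}, $D_x(A)$ and $D_x(B)$ lie in $I$. By \eqref{eq:DC} and
Lemma \ref{lem:parity}(2), $D_x(C)\in I^2$. Hence $D_x(I^j)\subset I^{j+1}$.
Right multiplication by $\psi^x_{0,q}$ has the same property.

(3) By \eqref{eq:sigma1}, $\sigma_1\in\fr_2$. For $y\in\fu_2^{\ev}$ and
$x\in\fr_2$, parts (1) and (2) give
\[
\psi^{[y,x]}_{0,q}=y_{0,q}(\psi^x_{0,q})-x_{0,q}(\psi^y_{0,q})\in I.
\]
Thus $\fn_2\subset\fr_2$. If $x\in\fn_4$, then $\varpi(x)\in\fr_2$, so
$\psi^x_{0,q}\in I$ for the four tangential base points. Lemma
\ref{lem:parity}(3) shows that $\psi^x_{0,i}\in I$ as well.
\end{proof}

\section{Proof of the vanishing theorem}\label{sec:proof}

For a linear form $\ell$ on $\cA$ and $x_1,\dots,x_m\in\fu_N$, iterating (M4)
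gives
\begin{equation}\label{eq:iterate}
\ell(\Phi_q)|x_1\cdots x_m=\ell\bigl((x_1)_{0,q}\cdots(x_m)_{0,q}\,\Phi_q\bigr).
\end{equation}
Here $\ell$ is always supported in a single degree. If this degree equals the
total degree of $x_1\cdots x_m$, then $\Phi_q$ may be replaced by $1$ on the
right.

\begin{proof}[Proof of Theorem \ref{thm:vanish}\textup{(1)} and \textup{(3)}]
By Proposition \ref{prop:filtration}, a product of $j+1$ operators $x_{0,q}$
with $x\in\fn_N$ maps $\cA$ into $I^{j+1}$. The coefficient of a word with at
most $j$ letters $C$ vanishes on $I^{j+1}$. So \eqref{eq:iterate} gives (1) for
$q=1$, and (3) for $q=i$ and $j=0$.
\end{proof}

Part (2) uses the position of the letter $C$. Let $\cA^+$ be the augmentation
ideal of $\cA$. Then $\cA^+I$ is spanned by the words that have a $C$ in some
position other than the first. In particular, it contains $I^2$.

\begin{lem}\label{lem:stable}
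The space $\mathcal{V}=\Q C+\cA^+I+Ie_1$ is stable under $y_{0,1}$ for every
$y\in\fu_2^{\ev}$.
\end{lem}

\begin{proof}
For $v\in\cA^+$ and $w\in I$, (M3) gives
\[
y_{0,1}(vw)=D_y(v)\,w+v\,y_{0,1}(w),\qquad y_{0,1}(we_1)=y_{0,1}(w)\,e_1.
\]
By Proposition \ref{prop:filtration}(1), the spaces $\cA^+I$ and $Ie_1$ are
therefore stable. Next, by \eqref{eq:action},
\[
-2D_y(C)=[\psi^y_{0,1},e_1]+[\psi^y_{0,-1},e_{-1}]
=-2[\psi^y_{0,1},C]+[\psi^y_{1,-1},e_{-1}].
\]
It follows that
\[
y_{0,1}(C)=\psi^y_{0,1}C+\tfrac12e_{-1}\psi^y_{1,-1}-\tfrac12\psi^y_{1,-1}e_{-1}.
\]
By Lemma \ref{lem:parity}(1), $\psi^y_{1,-1}\in I$. So the first two terms lie in
$\cA^+I$. Since $e_{-1}=-e_1-2C$, the third lies in $Ie_1+I^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}\textup{(2)}]
We have $S^\fm(\bk)=\ell(\Phi_1)$, where $\ell$ is the coefficient of a word
$CwA$ and $w$ is a word in $A$ and $B$. This form vanishes on $\mathcal{V}$. For
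$u=y_1\cdots y_m$ of degree $k-1$, \eqref{eq:iterate} and \eqref{eq:sigma1} give
\[
S^\fm(\bk)|u\sigma_1=\ell\bigl((y_1)_{0,1}\cdots(y_m)_{0,1}\,C\bigr).
\]
This is zero by Lemma \ref{lem:stable}.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\subsection{Reduction to explicit derivations}

The coefficients of $A$ and of $B$ in $\Phi_1$ are zero. By shuffle
regularization, the coefficient of every word in $A$ and $B$ therefore lies in
the algebra $\cT^\fm=\Q\oplus\bigoplus_{k\geq2}\cT^\fm_k$. The same is then true
for $\Theta=\Phi_1e_1\Phi_1^{-1}$. By (M3) and (M4), $\Theta|x=D_x(\Theta)$.

Extend $x\mapsto D_x$ to an action of $U_2$. Let $u\in U_2$ have degree $k$, and
let $\ell$ be the coefficient of a word of length $k+1$ in $A$ and $B$. Then
$\ell(\Theta)\in\cT_k^\fm$ and $\ell(\Theta)|u=\ell(D_ue_1)$. Consequently
\begin{equation}\label{eq:rank}
\dim\cT^\fm_k\geq\operatorname{rank}\bigl((U_2)_k\to\cA/I,\ u\mapsto D_ue_1\bigr).
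\end{equation}

The degree of a word in $B$ and $C$ is called its depth. Let $n\geq3$ be odd. The
distribution relation gives
\[
S^\fm(n)=2^{1-n}\zeta^\fm(n),\qquad T^\fm(n)=c_nS^\fm(n),\qquad c_n\coloneqq2^n-1,
\]
and some element of $\fu_2$ of degree $n$ does not kill $\zeta^\fm(n)$
\cite{DG,De}. Choose $\sigma_n\in\fu_2$ of degree $n$ with
$S^\fm(n)|\sigma_n=1$. The coefficients of $CA^{n-1}$ and $BA^{n-1}$ in
$\Phi_{\pm1}$ are $S^\fm(n)$ and $\pm T^\fm(n)$. Since
$\psi^{\sigma_n}_{0,\pm1}$ is a Lie polynomial, we get
\[
\psi^{\sigma_n}_{0,\pm1}=\ad_A^{n-1}(C\pm c_nB)+(\text{terms of depth}\geq2).
\]
By \eqref{eq:sigma1}, this also holds for $n=1$ if we put $c_1\coloneqq0$. By
\eqref{eq:action}, $D_{\sigma_n}$ raises the depth by at least one. Its part
which raises the depth by exactly one is the derivation $\delta_n$ with
$\delta_nA=0$ and
\begin{equation}\label{eq:delta}
\begin{aligned}
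\delta_nB&=[\ad_A^{n-1}C,B]+c_n[\ad_A^{n-1}B,C],\\
\delta_nC&=[\ad_A^{n-1}C,C]+c_n[\ad_A^{n-1}B,B].
\end{aligned}
\end{equation}

\subsection{Linearization at a common zero}

Call $(n_1,\dots,n_r)$ \emph{special} if $n_1=3$, $n_j\in\{1,3\}$ for even $j$,
and $n_j\in\{3,5\}$ for odd $j\geq3$.

\begin{prop}\label{prop:independent}
As $(n_1,\dots,n_r)$ runs through the special sequences of length $r$, the
elements $\delta_{n_1}\cdots\delta_{n_r}e_1$ are linearly independent in $\cA/I$.
\end{prop}

\begin{proof}
We use triangular representations, as in the Magnus embedding. Let $K=\Q(\xi)$.
Let $L$ be the $K$-vector space with basis $v_s$, where $s$ runs through the
finite sequences in $\{1,-1\}$. Write $|s|$ for the sum of the entries of $s$.
Make $L$ a right $\cA$-module by
\[
v_sA=(\xi+|s|)v_s,\qquad v_sB=v_{(s,1)}+v_{(s,-1)},\qquad v_sC=0.
\]
On $L$ we have $\ad_A^2B=B$. So by \eqref{eq:delta}, $\delta_n(\cA)$ acts on $L$
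as zero.

For $(a,b)\in L^2$, extend the module to $Ko\oplus L$ by $oA=0$, $oB=a$ and
$oC=b$. For $w\in\cA^+$, put $E_{a,b}(w)=ow\in L$. From \eqref{eq:delta} we
compute
\[
o\,\delta_nB=a'\coloneqq b\,(A^{n-1}-c_n)B,\qquad
o\,\delta_nC=b'\coloneqq c_n\,a\,(A^{n-1}-1)B.
\]
When $\delta_n$ is applied to a word $w$, only the term in which it hits the
first letter contributes to $o\,\delta_nw$. Hence
\[
E_{a,b}(\delta_nw)=E_{a',b'}(w).
\]
The map $E_{v_\emptyset,0}$ vanishes on $I$, and $E_{a,b}(e_1)=-a-b$. Iterating,
we obtain
\[
E_{v_\emptyset,0}(\delta_{n_1}\cdots\delta_{n_r}e_1)
=-v_\emptyset\,g_1(A)B\,g_2(A)B\cdots g_r(A)B,
\]
where $g_j(y)=c_{n_j}(y^{n_j-1}-1)$ for odd $j$ and $g_j(y)=y^{n_j-1}-c_{n_j}$
for even $j$.

For a special sequence, $g_1=7(y^2-1)$. For $j\geq2$, the two possible
polynomials $g_j$ are
\[
(g,h)=\begin{cases}(1,\ y^2-7)&j\text{ even},\\
(7(y^2-1),\ 31(y^4-1))&j\text{ odd}.\end{cases}
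\]
In both cases $h/g$ is a quadratic polynomial, so
\begin{equation}\label{eq:det}
g(y+1)h(y-1)-g(y-1)h(y+1)\neq0\qquad(y\in\xi+\Z).
\end{equation}
Suppose that $w,w'\in L$ satisfy $wBg(A)+w'Bh(A)=0$. The coefficients of
$v_{(s,1)}$ and $v_{(s,-1)}$ give two linear equations for the
$v_s$-coefficients of $w$ and $w'$. Their determinant is \eqref{eq:det} with
$y=\xi+|s|$, so $w=w'=0$.

By induction on $r$, the $2^{r-1}$ vectors $v_\emptyset g_1(A)B\cdots Bg_r(A)$
are linearly independent. Since $B$ is injective on $L$, the proposition
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Consider a non-trivial linear combination $u$ of products
$\sigma_{n_1}\cdots\sigma_{n_r}$ over special sequences, and let $r$ be the
smallest length which occurs. By Proposition \ref{prop:independent}, the part of
depth $r+1$ of $D_ue_1$ is non-zero in $\cA/I$. So by \eqref{eq:rank},
$\dim\cT_k^\fm$ is at least the number of special sequences with sum $k$.

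A special sequence of length $r$ in which the larger entry is chosen $l$ times
has sum $2(r+l)$ if $r$ is even, and $2(r+l)+1$ if $r$ is odd. Hence the number
of those with sum $2n$ or $2n+1$ is
\[
\sum_{r\geq1}\binom{r-1}{n-r}=f_n.
\]

By \eqref{eq:action} and \eqref{eq:sigma1}, $D_{\sigma_1}$ kills $A$ and $C$ and
sends $B$ to $CB-BC$. Comparing coefficients in
$\Phi_1|\sigma_1=D_{\sigma_1}\Phi_1+\Phi_1C$, we find
\[
S^\fm(1,k_1,\dots,k_r)|\sigma_1=T^\fm(k_1,\dots,k_r).
\]
Thus $\dim\cS^\fm_{k+1}\geq\dim\cT^\fm_k$.

Finally, $\cH_2$ is a domain, so multiplication by $T^\fm(k-l)$ embeds
$\cT^\fm_l$ in $\cT^\fm_k$ whenever $l\leq k-2$. The last assertion follows,
since $((1+\sqrt5)/2)^{1/2}>1.27$.
\end{proof}

\section{Several remarks on the bounds}\label{sec:remarks}

\subsection{What equality would imply}

The action of $\fu_2$ on motivic multiple zeta values factors through the
corresponding Lie algebra for $\Z$, which vanishes in degree one. So these
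values are killed by $\fn_2$. By Theorem \ref{thm:vanish}(1), the same holds for
motivic multiple $T$-values. Since $V^2U_2+Y\subset\fn_2U_2$ and
$\varpi(\fn_4)=\fn_2$, both families satisfy all the equations counted in the
proofs of Theorems \ref{thm:S} and \ref{thm:Ttilde}.

Therefore, if $\dim\cS^\fm_k=s_k$ for some $k$, then $\cS_k$ contains all
multiple zeta values and all multiple $T$-values of weight $k$. If
$\dim\widetilde{\cT}_k^\fm=\tilde d_k$, then taking real parts of periods gives
the same conclusion for $\widetilde{\cT}_k$. In the same way, equality in the
case $j=0$ of Theorem \ref{thm:defect} would give the conjecture of Kaneko and
Tsumura \cite{KT2} that $\cT_k$ contains the multiple zeta values of weight $k$.
None of these inclusions is proved here.

\subsection{Predictions in higher weight}

The agreement with the numerical data leads us to expect that
$\dim\cS_k^\fm=s_k$ and $\dim\widetilde{\cT}_k^\fm=\tilde d_k$ for all $k$. A
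good test is weight $13$. The first table of the introduction satisfies
\[
s_{2n+1}=s_{2n-1}+2s_{2n-2}\qquad(2\leq n\leq5),
\]
and this rule would continue with $116$, whereas $s_{13}=118$. By contrast, the
doubling rule $\tilde d_{2n}=2\tilde d_{2n-1}$ visible in the second table holds
for our sequence in all weights.

\end{document}
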